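\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand\K{\mathbb K}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\E{\mathcal E}
\newcommand\X{\mathfrak X}
\newcommand\PP{\mathfrak P}
\newcommand\p{\partial}
\newcommand\la{\lambda}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\wt{\operatorname{wt}}
\newcommand\codim{\operatorname{codim}}
\newcommand\mac[1]{^{\langle #1\rangle}}

\begin{document}

\title{\bf Effective global Lie-Tresse theorem\\ for intransitive actions and singular strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the global Lie-Tresse theorem of Kruglikov and Lychagin in three ways. The jet-level at which singularities stabilize and generators are found is given explicitly by the dimensions of the jet groupoids, independently of the differential equation; it is at most doubly exponential in the dimension of the manifold, and doubly exponential growth does occur. For complex algebraic data the action need not be transitive. For transitive actions, one finite stratification of a jet space solves the formal equivalence problem for all submanifolds at their generic points, including totally singular submanifolds.
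\end{abstract}

\section*{Introduction}

A Lie pseudogroup usually has infinitely many independent differential invariants. The Lie-Tresse theorem \cite{Tr} says that finitely many of them produce all the others by invariant differentiation. Micro-local versions were established in \cite{Kum,KL0,OP}.

Kruglikov and Lychagin \cite[Theorems 1 and 2]{KL} proved a global version for a transitive algebraic pseudogroup acting on a formally integrable irreducible differential equation. They showed that, for some $l$, the singular orbits are confined to a proper subvariety of the space of $l$-jets, and that finitely many rational invariants and derivations generate all rational-polynomial invariants. The number $l$ comes from Noetherian arguments, depends on the equation, and is not estimated. The theorem is still used in this form, see \cite{KS,Kr}.

Here we show that the stabilization is governed by Macaulay's inequality for Hilbert functions. This gives a value of $l$ that serves all equations at once. It also allows us to drop transitivity or, keeping transitivity, to include the singular strata.

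\subsection{Pseudogroups and equations}\label{S01}

Let $\K=\R$ or $\CC$, and let $M$ be a connected smooth or complex manifold of dimension $m$. Denote by $J^k=J^k(M,n)$ the space of $k$-jets $a_k=[N]^k_a$ of submanifolds of dimension $n$, $0<n<m$, and by $\pi_{k,j}$ the projections.

A {\em Lie pseudogroup\/} $G$ of order $r\ge1$ is given by Lie subgroupoids $G^k$, $k\ge r$, of the groupoids of $k$-jets of local diffeomorphisms, such that $G^{k+1}$ is the prolongation of $G^k$ and $G^{k+1}\to G^k$ is a surjective submersion. Two $k$-jets are {\em equivalent\/} if they lie in one $G^k$-orbit.

An {\em equation\/} $\E$ is a sequence of $G$-invariant submanifolds $\E^k\subset J^k$ with $\E^0=M$, such that $\E^{k+1}$ is contained in the prolongation of $\E^k$ and $\E^{k+1}\to\E^k$ is a surjective submersion. The case $\E^k=J^k$ is included. We consider two situations.
\begin{itemize}
\item[(T)] $G$ is transitive on $M$, the isotropy groups $G^k_a$ are algebraic, and the fibers $\E^k_a$ are nonsingular irreducible subvarieties of $J^k_a$. We fix $a\in M$ and put $\Sigma^k=\E^k_a$. This is the setting of \cite{KL}.
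\item[(A)] $\K=\CC$, the manifold $M$ is a quasi-projective variety, $G^k$ and $\E^k$ are algebraic subvarieties of the jet spaces, and the $\E^k$ are irreducible. No transitivity is assumed. We put $\Sigma^k=\E^k$.
\end{itemize}
Invariant sets and functions on $\E^k$ are determined by their restrictions to $\Sigma^k$. The words Zariski open, regular, rational and geometric quotient refer to these restrictions. As in \cite{KL}, $\PP_l(\E)$ is the algebra of functions that are rational in the jets of order $\le l$ and polynomial in the higher jets.

An integer $c\ge0$ has a unique expansion $c=\binom{c_k}k+\binom{c_{k-1}}{k-1}+\dots+\binom{c_j}j$ with $c_k>\dots>c_j\ge j\ge1$ (empty for $c=0$). Macaulay's function $c\mac k=\sum_i\binom{c_i+1}{i+1}$ is strictly increasing in $c$.

\begin{dfn}
Let $h(k)$ be the dimension of the source fibers of $G^k$. The {\em Macaulay number\/} of $G$ is the least $\la\ge r$ such that $h(k+1)=h(k)\mac k$ for all $k\ge\la$. Throughout the paper $l=\la+1$.
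\end{dfn}

For instance, if $h(k)=d$ for all $k\ge r$, as for a Lie group of dimension $d$, then $\la=\max(r,d)$.

\subsection{Statement of the results}

The first result is stabilization of singularities on an explicit level.

\begin{theorem}\label{T1}
The Macaulay number is finite, and
$$
l=\la+1\le(2m+2r)^{2^m}.
$$
In the cases {\rm(T)} and {\rm(A)} there is a nonempty invariant Zariski open set $U\subset\E^l$ with the following property. For every $k\ge l$ the orbits in $U^k=\E^k\cap\pi_{k,l}^{-1}(U)$ have the same dimension, and their tangent spaces are the kernels of $dq_k$ for a regular invariant map $q_k$ from $U^k$ to an affine space. Over $\CC$ this map is a geometric quotient onto a nonsingular variety. Over $\R$ each of its fibers is a finite union of orbits.
\end{theorem}

The second is finite generation and separation on the same level.

\begin{theorem}\label{T2}
In the cases {\rm(T)} and {\rm(A)} there are invariants $I_1,\dots,I_t$, regular on $U\subset\E^l$, and commuting invariant derivations $\nabla_1,\dots,\nabla_s$ of $\PP_l(\E)^G$, $s\le n$, with coefficients of order $\le l$, such that for all $k\ge l$:
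\begin{itemize}
\item[\rm(a)] Every element of $\PP_l(\E)^G$ of order $\le k$ is a polynomial in the $\nabla_JI_i$, $|J|\le k-l$, with coefficients rational in the $I_i$. Every rational invariant of order $\le k$ is a rational function of the same $\nabla_JI_i$.
\item[\rm(b)] Two points of $U^k$ are equivalent if and only if their $l$-jets are equivalent and the $\nabla_JI_i$, $|J|\le k-l$, take the same values at them. Over $\CC$ the condition on $l$-jets is superfluous.
\end{itemize}
\end{theorem}

Note that $l$ does not depend on $n$ or on $\E$, whose order may exceed $l$. Over $\R$ rational functions cannot distinguish real orbits within one complex orbit; the signature of a metric is an example. By (b), this ambiguity is resolved entirely on the level $l$.

These theorems say nothing about submanifolds whose $l$-jets all lie outside $U$. For transitive actions the third result covers them. It involves no equation, and so no assumption of irreducibility or integrability. We say that $N$ {\em lies in\/} $Z\subset J^l$ if its $l$-jet extension is contained in $Z$; for formal $N$ see \S\ref{S14}.

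\begin{theorem}\label{T3}
Let $G$ be transitive, with algebraic isotropy groups. Then $J^l$ is a finite disjoint union of invariant submanifolds $Z$, Zariski locally closed in the fibers, with the following property. Each $Z$ carries finitely many regular invariants $f_i$ of order $\le l-1$ and at most $n$ Tresse derivatives $\nabla_j$ such that, for all $k\ge l$, the $k$-jets of two formal submanifolds lying in $Z$ are equivalent if and only if their $l$-jets are equivalent and the values of $\nabla_Jf_i$, $|J|\le k-l+1$, coincide.

The equivalence of $l$-jets is decided by finitely many regular invariants on $Z$, completely over $\CC$ and up to finitely many possibilities over $\R$.
\end{theorem}

Every submanifold $N$ has an open dense set of points near which it lies in one stratum, because finitely many locally closed sets cover $N$. Thus a single finite list of invariants serves all submanifolds. The points where $N$ crosses from one stratum to another are not covered, and finite generation can fail at such points \cite[\S4.5]{KL}.

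Finally, the doubly exponential shape of the bound cannot be improved.

\begin{theorem}\label{T4}
For every $c\ge1$ there are a pseudogroup of order $\le3$ on $\CC^{44c}$ and a first order equation, satisfying both {\rm(T)} and {\rm(A)}, whose field of rational differential invariants is not generated by invariants and invariant derivations of jet-order $\le2^{2^{c-1}}$.
\end{theorem}

\subsection{Earlier work and outline of the paper}

The closest result is \cite{KL}. Its statement was extended to relative invariants in \cite{KS} and compared with moving frames in \cite{Kr}, in both cases for transitive actions. For Lie groups, generators of known order are given in \cite{Hu} and, for plane algebraic curves, in \cite{KRV}. For eventually free pseudogroup actions, generators are constructed micro-locally in \cite{OP}, and their number is bounded in \cite{Ar} once a moving frame is found. We know of no earlier a priori bound on the order for general pseudogroups.

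Several tools are borrowed. The triangular structure of iterated Tresse derivatives is classical and is central in \cite{Kum,KL}. Comparing submanifolds by the relations among their invariants is Cartan's signature method \cite{Ol}. The estimate in \S\ref{S12} follows Dub\'e's comparison of Hilbert polynomials \cite{Du}; see \cite{CG} for related bounds for D-modules. The filtration in \S\ref{S13} is a refinement of the V-filtration of D-module theory.

The main new step is Theorem \ref{core}. We include a submanifold in a formal foliation, filter the Lie equation along the leaves, and apply Macaulay's inequality to the leading parts. This bounds the orbits from below at every point over $U$, in all orders simultaneously.

Section \ref{S1} contains the estimate for $\la$ and the construction of foliations. Section \ref{S2} describes the orbits in higher jets. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S3}. In Section \ref{S4} we prove Theorem \ref{T4} and show that the hypotheses are needed.

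\section{Lie equations and their growth}\label{S1}

In this section and the next one no algebraicity is assumed.

\subsection{Jets and the linear Lie equation}

For $a_k=[N]^k_a$ put $\tau=T_aN$ and $\nu=T_aM/\tau$. The kernel of $d\pi_{k,k-1}$ is $S^k\tau^*\otimes\nu$, and for $k\ge2$ the fibers of $\pi_{k,k-1}$ are affine spaces over it. A jet $a_{k+1}$ determines the plane $L(a_{k+1})=T_{a_k}j_k(N)\simeq\tau$. The horizontal differential $\hat df$ is the restriction of $df$ to this plane. For $g\subset S^k\tau^*\otimes\nu$, the prolongation $g^{(j)}\subset S^{k+j}\tau^*\otimes\nu$ consists of the polynomials all of whose $j$-th derivatives belong to $g$. The derivative along $v\in\tau$ is denoted by $\delta_v$.

The Lie algebroid of $G^k$ is a vector subbundle $R^k\subset J^k(TM)$ of rank $h(k)$. The bundle $R^{k+1}$ is the prolongation of $R^k$ and projects onto it. Hence every element of $R^k_a$ is the jet of a formal solution of this linear system. The tangent space to the orbit of $a_k$ is
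$$
\Delta_k=\{X^{(k)}_{a_k}:\ j^k_aX\in R^k_a\},
$$
where $X^{(k)}$ is the prolongation of $X$ to $J^k$. Likewise, every element of $G^k$ lifts to $G^\infty=\varprojlim G^k$, which acts on formal submanifolds.

\subsection{The Macaulay number}\label{S12}

\begin{lem}\label{mac}
Let $H$ be the Hilbert function of a graded module over a polynomial ring, finitely generated in degree $0$. Then $H(k+1)\le H(k)\mac k$ for $k\ge1$. The Hilbert polynomial has the form
\begin{equation}\label{gotz}
P(z)=\sum_{e=0}^{\gamma-1}\binom{z-e+d_e}{d_e},\qquad d_0\ge\dots\ge d_{\gamma-1}\ge0,
\end{equation}
and for $k\ge\max(\gamma,1)$ we have $P(k+1)=P(k)\mac k$ and $H(k)\ge P(k)$.
\end{lem}

\begin{proof}
For standard graded algebras, the inequality and the form (\ref{gotz}) are the theorems of Macaulay and Gotzmann \cite[\S\S4.2--4.3]{BH}. Passing to an initial submodule, we may assume that our module is a direct sum of such algebras. In positive degrees it then has the Hilbert function of their fiber product over $\K$, which is again a standard graded algebra.

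For $k\ge\max(\gamma,1)$ the terms $\binom{k-e+d_e}{k-e}$ form the $k$-th Macaulay expansion of $P(k)$, so $P(k+1)=P(k)\mac k$. If $H(k)<P(k)$ for such a $k$, then the same inequality holds for all larger $k$, which is absurd.
\end{proof}

\begin{prop}\label{bound}
The number $\la$ is finite, and $\la+1\le(2m+2r)^{2^m}$.
\end{prop}

\begin{proof}
For $k<r$ let $R^k$ be the projection of $R^r$. Choose a point near which these projections have constant rank. There the derivative of an equation of order $k$ of our system is an equation of order $k+1$. So the symbols of the equations form a graded submodule of $\K[z_1,\dots,z_m]^m$, and it is generated in degrees $\le r$. Let $B$ be its extension to $S^m$, where $S=\K[z_0,\dots,z_m]$. Then $h(k)=\dim(S^m/B)_k$ for $k\ge r$.

Lemma \ref{mac} applies to $S^m/B$, and to $B_{\ge r}$ with the degrees shifted by $r$. Let $P,\bar P$ be the two Hilbert polynomials, with $\gamma$ and $\bar\gamma$ terms in (\ref{gotz}). Then
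\begin{equation}\label{sum}
P(z)+\bar P(z-r)=m\binom{z+m}m.
\end{equation}
For $k\ge r+\gamma+\bar\gamma$ we have $h(k)\ge P(k)$ and $\dim B_k\ge\bar P(k-r)$. By (\ref{sum}) both are equalities. Hence $\la\le r+\gamma+\bar\gamma$.

The left side of (\ref{sum}) is a sum of terms $\binom{z-e+d}d$. Let $b_j$ be $r$ plus the number of terms with $d\ge j$. Then $b_0=r+\gamma+\bar\gamma$, $b_m=r+m$, and $0\le e<b_d$ in each term. For $j<m$, apply the backward difference operator $j$ times to (\ref{sum}) and put $z=-1$. The right side becomes $0$, and a term with $d=j+i$, $i\ge0$, contributes $(-1)^i\binom ei$. Therefore
$$
b_j\le b_{j+1}+\sum_{i\ \rm odd}\frac{b_{j+i}^{\,i+1}}{i!}.
$$
Put $\beta_m=r+m\ge3$ and $\beta_j=2\beta_{j+1}^2$. Then $\beta_{j+i}^{\,i+1}\le\beta_{j+i}^{\,2^i}\le\beta_{j+1}^2$ for $i\ge1$. Descending induction gives $b_j\le\beta_{j+1}+(\sinh1)\beta_{j+1}^2\le\beta_j$. Thus $\la+1\le2\beta_0=(2m+2r)^{2^m}$.
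\end{proof}

\subsection{The type of a jet}\label{S13}

Let $N$ be a formal submanifold through $a$. Denote by $\mathfrak n\subset\mathfrak m$ the ideals of $N$ and of $a$ in the ring of formal functions. Let $\X_0$ be the module of formal vector fields, $\X_1$ the submodule of fields tangent to $N$, and $\X_p=\mathfrak n^{p-1}\X_1$ for $p\ge1$. Order the pairs $w=(p,i)$ of non-negative integers lexicographically and put
$$
V_w=\X_{p+1}+(\X_p\cap\mathfrak m^i\X_0).
$$
In formal coordinates $(x,y)$ with $N=\{y=0\}$, this space consists of the fields all of whose monomials have weight $\ge w$, where
\begin{equation}\label{weights}
\wt(x^\alpha y^\beta\p_{y^j})=(|\beta|,|\alpha|+|\beta|),\qquad
\wt(x^\alpha y^\beta\p_{x^i})=(|\beta|+1,|\alpha|+|\beta|).
\end{equation}

Two submanifolds with the same $l$-jet are related by a diffeomorphism with trivial $l$-jet, and such a diffeomorphism acts trivially on $\la$-jets of vector fields. So $j^\la V_w$ depends only on $a_l=[N]^l_a$. We obtain a finite flag of subbundles in the pullback of $J^\la(TM)$ to $J^l$, natural with respect to all diffeomorphisms.

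\begin{dfn}
The {\em type\/} of $a_l\in J^l$ is the collection of the numbers $\dim(R^\la_a\cap j^\la V_w)$.
\end{dfn}

The type takes finitely many values. It is $G$-invariant, since the action of $G^l$ on $J^\la(TM)$ preserves $R^\la$.

\subsection{Formal foliations}\label{S14}

Let $Z\subset J^l$ be a submanifold. A formal map to $J^l$ {\em lies in\/} $Z$ if it is centered at a point of $Z$ and the functions vanishing on $Z$ pull back to zero. A formal submanifold lies in $Z$ if its $l$-jet extension does.

Formal coordinates $(x,y)$ at $a$ define a {\em formal foliation\/} with leaves $y={\rm const}$. Assigning to each point the $l$-jet of the leaf through it gives a formal section of $J^l\to M$. The foliation lies in $Z$ if this section does.

\begin{dfn}
A formal submanifold is {\em $Z$-regular\/} if it is the leaf $y=0$ of a formal foliation lying in $Z$.
\end{dfn}

If $Z$ is invariant, this property is preserved by $G^\infty$.

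\begin{lem}\label{fol}
{\rm(i)} If $\E$ is an equation and $Z\subset\E^l$ is open, then every point of $\E^\infty$ over $Z$ is $Z$-regular.

{\rm(ii)} If $G$ is transitive and $Z$ is invariant, then every formal submanifold lying in $Z$ is $Z$-regular.
\end{lem}

\begin{proof}
(i) Choose coordinates $(x,u)$ centered at $a$ in which $N$ is a graph over $x$. Since the projections are submersions, there are compatible formal sections of $\E^k\to M$ through the jets $[N]^k_a$, for all $k$. Let $u_\sigma(y)$ be their jet coordinates at the point $(x,u)=(0,y)$, and put $\eta(x,y)=\sum u_\sigma(y)x^\sigma/\sigma!$. As $\eta(0,y)=y$, the formula $u=\eta(x,y)$ defines formal coordinates $(x,y)$, and the leaf $y=0$ is $N$. If $F$ vanishes on $\E^l$, its total derivatives $\mathcal D_\sigma F$ vanish on $\E^{l+|\sigma|}$. So all $x$-derivatives of the pullback of $F$ vanish on $x=0$, and the pullback is zero.

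(ii) By transitivity there are formal solutions $X_1,\dots,X_{m-n}$ of the linear Lie equation whose values span a complement to $\tau$. If $\iota(x)$ parametrizes $N$, then $(x,y)\mapsto\exp(\sum y^jX_j)(\iota(x))$ is a formal coordinate system. The prolongations $X_j^{(l)}$ are formally tangent to $Z$, so the resulting foliation lies in $Z$.
\end{proof}

\section{The orbits in higher jets}\label{S2}

For $a_l\in J^l$ define the subspace
$$
g=g(a_l)=\bigl(\Delta_\la+L(a_l)\bigr)\cap\bigl(S^\la\tau^*\otimes\nu\bigr).
$$
We show that its prolongations describe the orbits in all orders above $l$.

\subsection{Translations along the fibers}

\begin{theorem}\label{core}
Let $Z\subset J^l$ be a submanifold on which the type is constant. Let $N$ be $Z$-regular and $a_k=[N]^k_a$.
\begin{itemize}
\item[\rm(a)] For $k>l$ and $\theta\in g^{(k-\la)}$ there is a one-parameter subgroup of $G^k_a$ that acts on the fiber $\pi_{k,k-1}^{-1}(a_{k-1})$ by the translations by multiples of $\theta$.
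\item[\rm(b)] If the lift of $v\in\tau$ to $L(a_l)$ belongs to $\Delta_\la$, then its lift to $L(a_{k+1})$ belongs to $\Delta_k$ for all $k\ge\la$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(x,y)$ be the coordinates of a foliation lying in $Z$, with $N=\{y=0\}$. Write vector fields as $X=\xi^i\p_{x^i}+\varphi^j\p_{y^j}$. Give the expressions $\p_x^\alpha\p_y^\beta\varphi^j$ and $\p_x^\alpha\p_y^\beta\xi^i$ the weights of the dual monomials in (\ref{weights}). The weight of a linear combination of them is the largest weight that occurs, and its {\em leading part\/} is the sum of the terms of that weight. For $\gamma=(\alpha,\beta)$ put $\wt\gamma=(|\beta|,|\gamma|)$; the operator $\p^\gamma$ adds $\wt\gamma$ to the weights.

\smallskip
{\em Step 1: an adapted system of equations.} Since the type is constant, the spaces $(R^\la)^\perp\cap(j^\la V_w)^\perp$ form a flag of vector bundles over $Z$. Choose a local frame of $(R^\la)^\perp$ over $Z$ adapted to this flag, and pull it back by the foliation. The coordinate description (\ref{weights}) of $V_w$ is valid at every point of a foliated chart, for the leaf through that point, and hence also for the Taylor series in a formal chart.

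We obtain linear differential expressions $P_b$ in $\xi,\varphi$, of order $\le\la$ and with coefficients in $\K[[x,y]]$, together with weights $w_b$, such that:
\begin{itemize}
\item the $P_b$ annihilate the formal solutions of the linear Lie equation, and their values $P_b(0)$ at the origin form a basis of $(R^\la_a)^\perp$;
\item $P_b$ contains no term of weight $>w_b$, not even with a coefficient that vanishes at the origin;
\item $P_b(0)$ has weight $w_b$, and the leading parts $p_b$ of the $P_b(0)$ are linearly independent.
\end{itemize}
In the Leibniz expansion of $\p^\gamma P_b$, every term in which a coefficient is differentiated has weight $<w_b+\wt\gamma$. Hence $(\p^\gamma P_b)(0)$ has weight $w_b+\wt\gamma$ and leading part $\p^\gamma p_b$. It belongs to $(R^k_a)^\perp$ whenever $|\gamma|\le k-\la$.

\smallskip
{\em Step 2: the Macaulay count.} For $k\ge\la$ let $W_k$ be the span of the $\p^\gamma p_b$, $|\gamma|\le k-\la$, in the space of constant coefficient expressions of order $\le k$. Homogenizing with an extra variable identifies this space with $(S^m)_k$, where $S=\K[z_0,\dots,z_m]$. Then $W_k$ is the $k$-th component of the submodule generated by $W_\la$. We have $\codim W_\la=h(\la)$. By Lemma \ref{mac}, the definition of $\la$ and induction,
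$$
\codim W_{k+1}\le(\codim W_k)\mac k\le h(k)\mac k=h(k+1).
$$
So $\dim W_k\ge\dim(R^k_a)^\perp$ for all $k\ge\la$.

Choose pairs $(\gamma,b)$ for which the $\p^\gamma p_b$ form a basis of $W_k$. The corresponding functionals $(\p^\gamma P_b)(0)$ have independent leading parts. They are therefore independent, and by the dimension count they form a basis of $(R^k_a)^\perp$. No cancellation of leading parts can occur in their linear combinations. We conclude:
\begin{equation}\label{key}
\parbox{0.82\textwidth}{the elements of $(R^k_a)^\perp$ of weight $\le w$ are spanned by the $(\p^\gamma P_b)(0)$ with $|\gamma|\le k-\la$ and $w_b+\wt\gamma\le w$.}
\end{equation}

\smallskip
{\em Step 3: proof of\/} (b). The vector $X^{(k)}_{a_k}$ has the components $\xi^i(0)$ and $\p_x^\alpha\varphi^j(0)$, $|\alpha|\le k$. So $T^*_{a_k}J^k$ is identified with the functionals of order $\le k$ and weight $\le(1,0)$. Under this identification $\Delta_k^\perp$ consists of those lying in $(R^k_a)^\perp$, and $L(a_{k+1})^\perp$ consists of those with weights of the form $(0,i)$. By (\ref{key}), $\Delta_k^\perp$ is spanned by elements of $L(a_{k+1})^\perp$ and by the $P_b(0)$ of weight $(1,0)$. The latter belong to $\Delta_\la^\perp$, and (b) follows.

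\smallskip
{\em Step 4: proof of\/} (a). Regard $\theta$ as a homogeneous polynomial map of degree $k$ and put $Y=\theta^j(x)\p_{y^j}$. We claim that $Y$ is annihilated by all $(\p^\gamma P_b)(0)$ in (\ref{key}) for $w=(1,1)$.

If $w_b+\wt\gamma$ is $(1,0)$ or $(1,1)$, then $|\gamma|\le1$. The functional has order $\le\la+1<k$, so it kills $Y$. Otherwise $w_b=(0,i)$ and $\p^\gamma=\p_x^\alpha$. Then $P_b(0)$ annihilates $\Delta_\la+L(a_l)$, and hence $g$. The value on $Y$ is zero for $|\alpha|<k-\la$. For $|\alpha|=k-\la$ it is the value of $P_b(0)$ on $\p_x^\alpha\theta\in g$, which is zero too. This proves the claim.

By duality $j^kY\in R^k_a+j^kV_{(1,2)}$. So there is a field $X$ with $j^kX\in R^k_a$ and
$$
\varphi(x,0)=\theta(x)+O(x^{k+1}),\qquad \xi(0)=0,\qquad \xi_x(0)=0,\qquad \varphi_y(0)=0.
$$
The points of the fiber over $a_{k-1}$ are the jets of graphs $y=\eta(x)$ with $\eta=O(x^k)$. On such a graph the generating function of $X$ is
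$$
\varphi(x,\eta)-\xi^i(x,\eta)\,\eta_{x^i}=\theta(x)+O(x^{k+1}).
$$
Thus $X^{(k)}$ restricts to the constant vector field $\theta$ on the fiber. Since $X$ vanishes at $a$, its $k$-jet lies in the Lie algebra of $G^k_a$, and it generates the required subgroup.
\end{proof}

\subsection{Tresse derivatives and normal forms}\label{S22}

\begin{dfn}
An invariant submanifold $Z\subset J^l$ of constant type is {\em admissible\/} if there are an invariant submanifold $Z'\subset J^\la$ containing $\pi_{l,\la}(Z)$, invariant functions $f_1,\dots,f_e$ on $Z'$ and a number $s$ such that for all $a_l\in Z$:
\begin{enumerate}
\item $L(a_l)\subset T_{a_\la}Z'$;
\item the common kernel of the $df_i$ in $T_{a_\la}Z'$ is $\Delta_\la$;
\item $\hat df_1,\dots,\hat df_s$ is a basis of the span of all $\hat df_i$ at $a_l$.
\end{enumerate}
\end{dfn}

If $N$ lies in $Z$, then by condition 3 every $f_i|_N$ is a power series in $f_1|_N,\dots,f_s|_N$, centered at their values at $a$. The derivatives of this series at the center are the Tresse derivatives $\nabla_Jf_i$, where $J$ has entries in $\{1,\dots,s\}$. They depend only on the jet of $N$ of order $\la+|J|$, and they are $G$-invariant. Denote by $\Phi_k$ the collection of the $\nabla_Jf_i$ with $2\le|J|\le k-\la$.

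\begin{prop}\label{nf}
Let $Z$ be admissible, $a_l\in Z$ and $k>l$. There is a polynomial map $\Psi_k(a_l,\cdot)$ with values in $\pi_{k,l}^{-1}(a_l)$ such that the $k$-jet $a_k$ of every $Z$-regular submanifold through $a_l$ is equivalent to $\Psi_k(a_l,\Phi_k(a_k))$. Moreover, at such $a_k$
\begin{equation}\label{vert}
\Delta_k\cap(S^k\tau^*\otimes\nu)=g^{(k-\la)}.
\end{equation}
\end{prop}

\begin{proof}
Choose coordinates $(x,u)$ in which $a_l$ is the jet of a graph over $x$ and $\hat df_1,\dots,\hat df_s,dx^{s+1},\dots,dx^n$ is a basis of $\tau^*$. Extend the $f_i$ to a neighborhood of $a_\la$ in $J^\la$, and let $F_j=0$ be independent local equations of $Z'$. Let $\nabla_1,\dots,\nabla_n$ be the combinations of total derivatives dual to the chosen basis. They commute, and their coefficients have order $\le l$. Let $v_1,\dots,v_n\in\tau$ be their values at $a_l$.

For $H$ among the $f_i$ and $F_j$ put
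$$
\omega_H=dH-\sum_{j\le s}\nabla_j(H)\,df_j\in T^*_{a_\la}J^\la.
$$
By conditions 1--3 the common kernel of the $\omega_H$ is $\Delta_\la+L(a_l)$. Hence their common kernel in $S^\la\tau^*\otimes\nu$ is $g$.

Differentiate the identity $\hat dH=\sum_{j\le s}\nabla_j(H)\hat df_j+\sum_{j>s}\nabla_j(H)dx^j$ along $\theta\in S^l\tau^*\otimes\nu$. This gives $d(\nabla_jH)(\theta)=\omega_H(\delta_{v_j}\theta)$ for all $j\le n$. Now let $\Theta_k$ be the column of all $\nabla_JH$ with $|J|=k-\la$, where $J$ has entries in $\{1,\dots,n\}$. Let $u_{(k)}$ denote the jet coordinates of order exactly $k$. By induction on $k>l$,
\begin{equation}\label{tri}
\Theta_k=A_k(a_l)\,u_{(k)}+B_k(a_l;u_{(l+1)},\dots,u_{(k-1)}),
\end{equation}
where $B_k$ is polynomial in the $u_{(j)}$, and $A_k(a_l)\theta$ has the entries $\omega_H(\delta_{v_J}\theta)$. Therefore
$$
\Ker A_k(a_l)=g^{(k-\la)}.
$$
On a submanifold lying in $Z$ we have $F_j=0$, and $\nabla_jf_i=0$ for $j>s$. So on its jets each entry of $\Theta_k$ is either zero or a component of $\Phi_k$.

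For $l<j\le k$ choose a complement $C_j$ to $\Ker A_j(a_l)$ and a left inverse of $A_j(a_l)|_{C_j}$. Given a value of $\Phi_k$, and thus values of $\Theta_{l+1},\dots,\Theta_k$, apply these left inverses in (\ref{tri}) to define $u_{(l+1)},\dots,u_{(k)}$ successively. This is the polynomial map $\Psi_k(a_l,\cdot)$. If $a_k$ is the jet of a $Z$-regular submanifold and $u_{(j)}\in C_j$ for all these $j$, then $a_k=\Psi_k(a_l,\Phi_k(a_k))$.

Any $Z$-regular submanifold through $a_l$ can be brought to this position. Indeed, for $j=l+1,\dots,k$ in turn, Theorem \ref{core}(a) gives an element of $G^j_a$ that fixes the $(j-1)$-jet and moves $u_{(j)}$ into $C_j$. Its lift to $G^\infty$ preserves $Z$-regularity and the value of $\Phi_k$.

Finally, $\Theta_k$ is locally constant on the orbit of $a_k$, which gives the inclusion $\subset$ in (\ref{vert}). The opposite inclusion is Theorem \ref{core}(a).
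\end{proof}

\begin{cor}\label{sep}
Let $Z$ be admissible and $k\ge l$. The $k$-jets of two $Z$-regular submanifolds are equivalent if and only if their $l$-jets are equivalent and $\Phi_k$ takes the same value at them.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, make the $l$-jets equal by an element of $G^\infty$ and apply Proposition \ref{nf}.
\end{proof}

\section{Rational differential invariants}\label{S3}

We now use algebraicity. In the case (A) all local objects of \S\ref{S22} can be chosen regular on Zariski open sets, with $(x,u)$ being \'etale coordinates.

In the transitive case the same is true after restriction to the fiber over $a$. Indeed, transport a regular function from $J^k_a$ to the nearby fibers by a local family of elements of $G^k$. The result is a ratio of polynomials in the jet coordinates with coefficients smooth on $M$. Its total derivatives have the same form, so they restrict to regular functions on the fibers over $a$.

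\subsection{Quotients on a finite jet level}

The following is Rosenlicht's theorem, in a form that includes groupoids.

\begin{lem}\label{ros}
Let $k\ge r$. Let $\Sigma$ be $\Sigma^k$ in the case {\rm(A)}, or a $G^k_a$-invariant subvariety of $J^k_a$ in the transitive algebraic case. There are a dense invariant nonsingular Zariski open set $\Sigma_0\subset\Sigma$ and a regular invariant map $f:\Sigma_0\to\K^e$ of locally constant rank, such that $\Ker df$ is everywhere the tangent space to the orbit. The fibers of $f$ are orbits over $\CC$, and finite unions of orbits over $\R$. If $\Sigma$ is irreducible, the components of $f$ generate the field of rational invariants.
\end{lem}

\begin{proof}
Let $\K=\CC$. The orbit relation is constructible by Chevalley's theorem. By elimination of imaginaries for algebraically closed fields \cite[\S3.2]{Mar}, the classes of a constructible equivalence relation are the fibers of a constructible map $f:\Sigma\to\CC^e$. In characteristic zero, $f$ is regular and of locally constant rank on a dense nonsingular Zariski open set.

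The saturation $\Sigma_0$ of this set is Zariski open, because the action map is smooth. It has the same properties. Indeed, any two equivalent points are related by a local biholomorphism of $\Sigma$ that preserves the orbits (use a local bisection of $G^k$, or an element of $G^k_a$), and a rational function that is holomorphic near a nonsingular point is regular there. Finally, a rational function constant on the fibers of $f$ is a rational function of $f$, cf.\ \cite[Lemma 2.1]{PV}.

Over $\R$, apply this to the complexifications of $\Sigma$ and $G^k_a$. Intersect $\Sigma_0$ with its conjugate, and take the real and imaginary parts of $f$. The orbits are open in the fibers of $f$, and these have finitely many connected components.
\end{proof}

The argument with local biholomorphisms also shows that the domain of regularity of a rational invariant is invariant.

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

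The bound on $l$ is Proposition \ref{bound}.

\smallskip
{\em The set $U$ and the generators.} Lemma \ref{ros} for $\Sigma^\la$ gives an invariant open set $Z'\subset\E^\la$ and invariants $f_1,\dots,f_e$. The type and the rank of $(\hat df_i)$ are Zariski semicontinuous, and $\Sigma^l$ is irreducible. So, after renumbering the $f_i$, there is a nonempty invariant Zariski open admissible set $U\subset\E^l$. Shrink it so that Lemma \ref{ros} for $\Sigma^l$ holds on it, with invariants $f'_i$. Let $I=(I_1,\dots,I_t)$ consist of all $f_i$, $\nabla_jf_i$ and $f'_i$.

By Lemma \ref{fol}(i) all points of $\E^\infty$ over $U$ are $U$-regular. Hence Section \ref{S2} applies to every point of $U^k$.

\smallskip
{\em The derivations.} A vector $v\in\tau$ annihilated by $\hat df_1,\dots,\hat df_s$ lifts into $\Delta_\la$. By Theorem \ref{core}(b) it lifts into every $\Delta_k$. So for any rational invariant $P$
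$$
\hat dP=\sum_{j\le s}\nabla_j(P)\,\hat df_j.
$$
This formula shows that $\nabla_j(P)$ is invariant and independent of the local choices in \S\ref{S22}. The $\nabla_j$ commute, and their coefficients are regular functions of $l$-jets. Hence they preserve $\PP_l(\E)^G$. The components of $\Phi_k$ are among the $\nabla_JI_i$ with $|J|\le k-l$. Theorem \ref{T2}(b) now follows from Corollary \ref{sep} and Lemma \ref{ros}.

\smallskip
{\em Dimension of the orbits.} By (\ref{vert}), at every point of $U^k$
$$
\dim\Delta_k=\dim\Delta_l+\sum_{j=l+1}^k\dim\Ker A_j(a_l).
$$
The left side is lower semicontinuous, $\dim\Delta_l$ is constant, and the other terms are upper semicontinuous. By irreducibility all of them are constant. Consequently the complements $C_j$ can be kept fixed, and the left inverses chosen regular, on a Zariski neighborhood of any given $a_l\in U$. On this neighborhood $\Psi_k$ is regular in $a_l$.

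\smallskip
{\em The quotient.} Put $q_k=(I,\Phi_k)$. We show by induction on $k$ that $\Ker dq_k=\Delta_k$; for $k=l$ this is Lemma \ref{ros}. A vector in $\Ker dq_k$ can be made vertical over $J^{k-1}$ by subtracting an element of $\Delta_k$. It is then annihilated by $d\Theta_k$, so it lies in $\Ker A_k\subset\Delta_k$. By Theorem \ref{T2}(b), the fibers of $q_k$ are orbits over $\CC$ and finite unions of orbits over $\R$.

Let $\K=\CC$ and $Y^k=q_k(U^k)$. Shrinking $U$ once at the outset, we may assume that $Y^l$ is a nonsingular variety and that $I:U\to Y^l$ is a submersion. Let $\sigma$ be a local holomorphic section of it. By Proposition \ref{nf} the holomorphic map $(z,\phi)\mapsto\Psi_k(\sigma(z),\phi)$ restricts to a continuous local section of $q_k$ over $Y^k$. Such sections exist near every point of $Y^k$.

Since $q_k$ has constant rank, it follows that $Y^k$ is a locally closed complex submanifold and that $q_k:U^k\to Y^k$ is a submersion. Being constructible, $Y^k$ is a nonsingular variety. A smooth surjective morphism whose fibers are the orbits is a geometric quotient. Theorem \ref{T1} is proved.

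\smallskip
{\em Generation.} Let $K$ be the field of rational functions on $\Sigma^l$. The rational map $\rho(a_k)=\Psi_k(a_l,\Phi_k(a_k))$ of $\Sigma^k$ has components in $K[\Phi_k]$. It preserves $a_l$ and sends each point to an equivalent one. So $P=P\circ\rho$ for every rational invariant $P$ on $\Sigma^k$; the composition is defined because the domain of $P$ is invariant. Hence $P\in K(\Phi_k)$, and $P\in K[\Phi_k]$ if $P\in\PP_l(\E)$.

It remains to make the coefficients invariant. Suppose that $P_0=\sum_{i\ge1}c_iP_i$, where all $P_i$ are invariants, $c_i\in K$, and the $P_i$ with $i\ge1$ are linearly independent over $K$. We claim that $c_i\in K^G$.

In the case (T), apply an element of $G^k_a$ and compare coefficients. In the case (A), the $P_i$, $i\ge1$, remain linearly independent on the fibers of $\Sigma^k\to\Sigma^l$ over a dense open set, since the characteristic is zero. Elements of $G^k$ map fibers isomorphically onto fibers and preserve the $P_i$. So each $c_i$ takes equal values at equivalent points of that set. The claim follows.

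Choose a $K$-basis $\{\mu_i\}$ of $K[\Phi_k]$ consisting of monomials in $\Phi_k$. For $P\in\PP_l(\E)^G$ the claim gives $P\in K^G[\Phi_k]$. For a general rational invariant $P$, the invariants $\mu_i$ and $P\mu_i$ together are linearly dependent over $K$. A minimal relation, normalized to have one coefficient equal to $1$, has coefficients in $K^G$. It must involve $P$, so $P\in K^G(\Phi_k)$. Since $K^G=\K(I)$ by Lemma \ref{ros}, Theorem \ref{T2}(a) is proved. \qed

\subsection{Proof of Theorem \ref{T3}}

An invariant constructible subset of $J^k_a$ contains an invariant dense open subset of its closure. By Lemma \ref{ros} and induction on dimension, it is therefore a finite disjoint union of invariant nonsingular locally closed subvarieties of pure dimension, each carrying a map $f$ as in that lemma. By transitivity these subvarieties extend to invariant submanifolds of $J^k$, and the maps $f$ extend to invariant maps.

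Apply this first to $J^\la_a$, obtaining strata $Z'$ with invariants $f_i$. To a point $a_l\in J^l_a$ assign the following data:
\begin{itemize}
\item the stratum $Z'$ containing $a_\la$, and the type of $a_l$;
\item whether $L(a_l)\subset T_{a_\la}Z'$;
\item if so, the family of all subsets of $\{f_i\}$ with independent horizontal differentials at $a_l$.
\end{itemize}
This assignment is invariant and constructible, and it takes finitely many values. Subdivide its level sets as above to obtain the strata $Z$.

If $L(a_l)\not\subset TZ'$ on $Z$, then no submanifold lies in $Z$. Otherwise $Z$ is admissible after a renumbering of the $f_i$, and by Lemma \ref{fol}(ii) every formal submanifold lying in $Z$ is $Z$-regular. The criterion of equivalence is now Corollary \ref{sep}. The last assertion of the theorem is Lemma \ref{ros} on the level $l$. \qed

\subsection{The number of generators}

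The number $t$ can be very large. For the field of invariants it can be reduced by Kolchin's primitive element theorem \cite{Ko}. This theorem states that if a differential field of characteristic zero with $n$ commuting derivations contains $n$ elements with nonzero Jacobian, then each of its finitely generated differentially algebraic extensions is generated by one element.

\begin{cor}
If $s=n$ in Theorem \ref{T2}, then the field of rational differential invariants is generated by at most $m+1$ invariants and the Tresse derivatives with respect to $n$ of them.
\end{cor}

\begin{proof}
Choose among the $I_i$ a differential transcendence basis over $\K(f_1,\dots,f_n)$, say with $d$ elements. Their derivatives of order $\le j$ are $d\binom{n+j}n$ algebraically independent functions on $\Sigma^{l+j}$. As $\dim J^{l+j}=n+(m-n)\binom{n+l+j}n$, we get $d\le m-n$. Since $\nabla_if_j=\delta_{ij}$, Kolchin's theorem applies, and one further generator suffices.
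\end{proof}

\section{Examples and sharpness}\label{S4}

\subsection{Generators of doubly exponential order}

\begin{proof}[Proof of Theorem \ref{T4}]
We use Koh's version \cite{Koh} of the Mayr-Meyer ideals, see also \cite{MP}. For every $c\ge1$ there are $22c-2$ forms $p_i$, of degrees $d_i\le2$, in $22c-1$ variables $\xi$, whose module of syzygies has a minimal generator of degree $\ge2^{2^{c-1}}$.

Add variables $\zeta_0,\dots,\zeta_{22c-2}$ and $\eta$, and define homogeneous ideals
$$
\mathfrak a=\bigl(\zeta_0^{d_i}\zeta_i-\eta\,p_i(\xi):\ 1\le i\le22c-2\bigr),\qquad
\mathfrak b=\mathfrak a\cap\CC[\xi,\zeta].
$$
Grade them by the degree in $\eta$ and the $\zeta_i$, $i\ge1$. The component of $\mathfrak b$ of degree $0$ vanishes. Its component of degree $1$ consists of the sums $\sum\alpha_i\zeta_0^{d_i}\zeta_i$ with $\alpha_i\in\CC[\xi,\zeta_0]$ and $\sum\alpha_ip_i=0$. Hence $\mathfrak b$ has a minimal generator $Q_0$ of total degree $>2^{2^{c-1}}$.

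Let $n=44c-2$ and $M=\CC^n(x)\times\CC^2(y,u)$. Identify $(\xi,\zeta)$ with $\p_x$ and $\eta$ with $\p_y$. Let $G$ consist of the maps
$$
(x,y,u)\mapsto(x+x_0,\ y+y_0,\ u+v(x,y)),\qquad Q(\p)v=0\ \text{ for all }Q\in\mathfrak a.
$$
The system on $v$ is homogeneous with constant coefficients, so it is formally integrable. Thus $G$ is a transitive algebraic pseudogroup of order $\le3$. Let $\E$ describe the $n$-dimensional submanifolds contained in the hyperplanes $y={\rm const}$.

In the chart $u=u(x)$ the pseudogroup acts on the coordinates $(x,y,u_\sigma)$ of $\E^k$ by translations. A linear form $Q(\p)u$ is invariant exactly when $Q\in\mathfrak b$. So the rational invariants of order $\le k$ are the rational functions of the $Q(\p)u$ with $Q\in\mathfrak b$ and $\deg Q\le k$.

Suppose that $\nabla=\sum c_i\mathcal D_i$ has coefficients of order $\le k$ and maps invariants to invariants. Apply it to $Q(\p)u$ for a nonzero homogeneous $Q\in\mathfrak b$ of degree $\ge k$. The invariants $\mathcal D_iQ(\p)u$ are linearly independent over the functions of order $\le k$, so the $c_i$ are invariant.

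Therefore invariants and invariant derivations of order $\le k$ generate only rational functions of the $Q(\p)u$ with $Q$ in the ideal generated by $\mathfrak b_{\le k}$. For $k\le2^{2^{c-1}}$ the invariant $Q_0(\p)u$ is not among them.
\end{proof}

\subsection{An intransitive action without stabilization}

Theorems \ref{T1} and \ref{T2} assume $\E^0=M$, and Theorem \ref{T3} assumes transitivity. The following example shows that neither assumption can be omitted. It is modeled on the obstruction to harmonic extension in \cite{GJMS}.

\smallskip
{\bf Example.} Let $M=\CC^4(x,y,z,u)$, and let $G$ fix $x,y,z$ and act by
$$
u\mapsto u+v(x,y,z),\qquad v_{xx}=y\,v_{yy}+(1-z)\,v_y.
$$
The equation on $v$ is in Cauchy-Kovalevskaya form with respect to $x$. So $G$ is an algebraic pseudogroup of order $2$, and every formal solution on a plane $z={\rm const}$ extends in $z$.

Consider the curves $\{y=0,\ z={\rm const},\ u=u(x)\}$. Their jets form an invariant irreducible formally integrable system, which projects onto the hyperplane $y=0$ only. On a plane $z={\rm const}$ the expansion $v=\sum v_j(x)y^j$ gives
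$$
v_j''=(j+1)(j+1-z)\,v_{j+1}.
$$
If $z$ is not a positive integer, then $v_0$ is arbitrary, and all our jets with given $(x,z)$ are equivalent. If $z$ is a positive integer, then $v_0^{(2z)}=0$, and $u^{(2z)}$ is constant on the orbits. Thus a new singular hypersurface appears in every even order, and the singularities do not stabilize.

There is also no stratification as in Theorem \ref{T3}, for any value of $l$. Indeed, the stratum containing the generic $l$-jet of our curves would contain such jets with an integer $z>l/2$. Its invariants are independent of $u,u',u'',\dots$ for non-integer $z$, and hence for all $z$ by continuity. They cannot distinguish two curves with the same $l$-jet and different values of $u^{(2z)}$.

\smallskip
In terms of Section \ref{S2}, these curves are not leaves of foliations of constant type. The term $y\,v_{yy}$ has the highest weight in the equation, but its coefficient vanishes along the curves.

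\section{Conclusion}

The jet-level in the global Lie-Tresse theorem depends only on the pseudogroup, and it can be read off from the order $r$ and the function $h(k)$. Above this level the orbits are swept out by the translations $g^{(k-\la)}$, and the iterated Tresse derivatives give complete invariants.

The value $\la+1$ need not be minimal for a particular action, and the base of the double exponential remains undetermined between Theorems \ref{T1} and \ref{T4}. We have not estimated the degrees of the generators. As in \cite{KL}, equivalence is understood on the level of jets; passing to equivalence of germs is a separate analytic problem.

\begin{thebibliography}{GJMS}
\footnotesize
\bibitem[Ar]{Ar} \"O.~Arnaldsson, {\em Involutive moving frames II; The Lie-Tresse theorem}, arXiv:2011.05101.
\bibitem[BH]{BH} W.~Bruns, J.~Herzog, {\em Cohen-Macaulay rings}, revised edition, Cambridge Univ.\ Press (1998).
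\bibitem[CG]{CG} A.~Chistov, D.~Grigoriev, {\em Complexity of Janet basis of a D-module}, arXiv:0704.1257.
\bibitem[Du]{Du} T.~Dub\'e, {\em The structure of polynomial ideals and Gr\"obner bases}, SIAM J.\ Comput.\ {\bf19} (1990).
\bibitem[GJMS]{GJMS} C.\,R.~Graham, R.~Jenne, L.~Mason, G.~Sparling, {\em Conformally invariant powers of the Laplacian, I: Existence}, J.\ London Math.\ Soc.\ {\bf46} (1992).
\bibitem[Hu]{Hu} E.~Hubert, {\em Differential invariants of a Lie group action: syzygies on a generating set}, J.\ Symbolic Comput.\ {\bf44} (2009); arXiv:0710.4318.
\bibitem[KRV]{KRV} I.~Kogan, M.~Ruddy, C.~Vinzant, {\em Differential signatures of algebraic curves}, arXiv:1812.11388.
\bibitem[Koh]{Koh} J.~Koh, {\em Ideals generated by quadrics exhibiting double exponential degrees}, J.\ Algebra {\bf200} (1998).
\bibitem[Ko]{Ko} E.\,R.~Kolchin, {\em Extensions of differential fields, I}, Ann.\ of Math.\ {\bf43} (1942), 724--729.
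\bibitem[Kr]{Kr} B.~Kruglikov, {\em On radicals in differential invariants: global theory vs moving frames}, arXiv:2609.04080.
\bibitem[KL0]{KL0} B.~Kruglikov, V.~Lychagin, {\em Invariants of pseudogroup actions: homological methods and finiteness theorem}, arXiv:math/0511711.
\bibitem[KL]{KL} B.~Kruglikov, V.~Lychagin, {\em Global Lie-Tresse theorem}, Selecta Math.\ {\bf22} (2016); arXiv:1111.5480.
\bibitem[KS]{KS} B.~Kruglikov, E.~Schneider, {\em Scalar relative differential invariants}, arXiv:2604.15473.
\bibitem[Kum]{Kum} A.~Kumpera, {\em Invariants diff\'erentiels d'un pseudogroupe de Lie, I, II}, J.\ Differential Geom.\ {\bf10} (1975).
\bibitem[Mar]{Mar} D.~Marker, {\em Model theory: an introduction}, Springer (2002).
\bibitem[MP]{MP} J.~McCullough, I.~Peeva, {\em Counterexamples to the Eisenbud-Goto regularity conjecture}, J.\ Amer.\ Math.\ Soc.\ {\bf31} (2018).
\bibitem[Ol]{Ol} P.~Olver, {\em Equivalence, invariants, and symmetry}, Cambridge Univ.\ Press (1995).
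\bibitem[OP]{OP} P.~Olver, J.~Pohjanpelto, {\em Differential invariant algebras of Lie pseudo-groups}, Adv.\ Math.\ {\bf222} (2009).
\bibitem[PV]{PV} V.~Popov, E.~Vinberg, {\em Invariant theory}, in: Algebraic geometry IV, Encyclopaedia Math.\ Sci.\ {\bf55}, Springer (1994).
\bibitem[Tr]{Tr} A.~Tresse, {\em Sur les invariants diff\'erentiels des groupes continus de transformations}, Acta Math.\ {\bf18} (1894).
\end{thebibliography}

\end{document}
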